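# Larsen's conjecture from a single representation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal G$ be $GL(V)$, $O(V)$ or $Sp(V)$, where $V=\mathbb C^d$. Guralnick and Tiep determined the closed subgroups that are irreducible on *every* $\mathcal G$-composition factor of $V^{\otimes4}$. For $d\ge25$ we determine the closed subgroups that are irreducible on *one arbitrary* irreducible $\mathcal G$-module of degree at least 4. In particular, the single factor of shape $(2,2)$ suffices in Larsen's conjecture.

## 1. Introduction

### Known results

Put $M_{2k}(G)=\dim\operatorname{End}_G(V^{\otimes k})$. Guralnick and Tiep [GT1, Theorem 1.4] proved Larsen's conjecture: if $d>6$, a closed reductive subgroup $G\le\mathcal G$ with $M_8(G)=M_8(\mathcal G)$ contains $[\mathcal G,\mathcal G]$. The strongest results I know under weaker hypotheses are these.

* Guralnick and Tiep [GT2] classified the closed subgroups irreducible on a symmetric power $S^kV$ with $k\ge4$ (the Kollár–Larsen problem). For $O(V)$ they showed that the two modules $S^4V/S^2V$ and $\Lambda^4V$ together suffice. They reduced the problem for exterior powers to monomial and almost quasisimple groups, and deferred its solution.
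* Arbitrary modules have been treated for connected subgroups [Dy, Se] and for maximal subgroups of positive dimension [BGT, BGMT].
* Magaard, Röhrle and Testerman [MRT] treated arbitrary modules when $G$ is a quasisimple finite classical group and $V$ is "$Q$-linear large". That condition excludes the small representations. For Weil modules of $Sp_{2n}(3)$ they reported the bound 17 on the degree, as defined below.

### The result

We consider irreducible rational $\mathcal G$-modules up to twisting by linear characters. For $O(V)$ and $Sp(V)$ they are the modules $V_\lambda$ of traceless tensors, where the partition $\lambda$ has at most $d/2$ rows. The *degree* of $V_\lambda$ is $|\lambda|$.

For $GL(V)$ we write the module of highest weight $\sum a_i\omega_i$ as the mixed tensor module $V_{\lambda;\mu}$. Here $\lambda$ has $a_i$ columns of length $i$ for $i\le d/2$, and $\mu$ has $a_i$ columns of length $d-i$ for $i>d/2$. Its degree is $|\lambda|+|\mu|$, and $V_\lambda=V_{\lambda;\emptyset}$ is the Schur functor $S_\lambda V$.

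The *Clifford group* in dimension $2^a$ is the normalizer in $GL(V)$ of the irreducible group $C_4\circ2^{1+2a}$.

**Theorem.** *Let $d\ge25$ and let $W$ be an irreducible $\mathcal G$-module of degree $k\ge4$. Let $G\le\mathcal G$ be a closed subgroup that is irreducible on $W$ and does not contain $[\mathcal G,\mathcal G]$. Then, up to twisting and dualizing $W$, one of the following holds.*

| | $\mathcal G$ | $G$ | $W$ |
|---|---|---|---|
| (a) | $GL$ | $Sp(V)\lhd G$ | $S^kV$ |
| (b) | $GL$ | $SO(V)\lhd G$ | $\Lambda^kV$ |
| (c) | $GL$, $O$ | $A_{d+1}\lhd G$, or $G$ is monomial and $k$-homogeneous on the $d$ lines | $\Lambda^kV$ |
| (d) | $GL$ | the Clifford group, up to scalars | $V_{31}$, $V_{211}$, $V_{2;11}$, $V_{311}$ |
| (e) | $GL$ | $Sp_{2n}(3)$ on a Weil module, up to scalars | $V_{31}$ if $d=\frac{3^n-1}2$; $V_{211}$ if $d=\frac{3^n+1}2$ |
| (f) | $GL_{27}$ | $E_6\lhd G$ | $\Lambda^4V$ |
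| | $Sp_{56}$ | $E_7$ | $V_{1^4}$, $V_{1^5}$ |
| (g) | $GL_{28}$ | $2.Ru\lhd G$ | $\Lambda^4V$, $\Lambda^5V$, $V_{211}$, $V_{111;1}$ |
| | $GL_{52}$, $O_{52}$ | $2.F_4(2)\lhd G$ | $\Lambda^4V$, $\Lambda^5V$; for $O_{52}$ also $V_{211}$, $V_{2111}$ |

*Conversely, every entry of (a)–(f) gives examples.*

In (g) we prove necessity only. Those finitely many pairs can be decided from character tables, which I have not done.

**Corollary.** *Let $d\ge25$. A closed subgroup irreducible on $W$ contains $[\mathcal G,\mathcal G]$ in each of the following cases:*

1. *$W=V_{22}$;*
2. *$W$ has degree at least 6 and is not a twist of a symmetric or exterior power of $V$ or $V^*$;*
3. *$\mathcal G=Sp(V)$, $d\ne56$, and $W$ has degree at least 4.*

What is new is that both $G$ and $W$ are arbitrary. The theorem includes the exterior power problem of [GT2] for $k\ge4$ and $d\ge25$ in characteristic 0. In this range it also replaces the bound 17 of [MRT] by the exact value 4.

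The degree 4 examples in (d) follow from [ZKGG]. I have not seen the family (e) recorded; irreducible cubes were constructed in [GMT].

The bound on $d$ is sharp. The group $2.Co_1<O_{24}$ has $M_8=106$ against $105$ [GT1, Table I], so it is irreducible on four of the five modules of degree 4.

The proof uses the classification of finite simple groups. Lemma 1(i) is a form of Dynkin's subordination principle. The method of finding a small submodule for a large subgroup comes from [MMT, GT2, MRT].

## 2. Conventions and quoted results

Throughout, $d\ge25$ and $G$ is irreducible on some module of positive degree. Only scalars act trivially on such a module, so $G$ is reductive. Hence a $G$-module $X$ is irreducible exactly when $\dim(\operatorname{End}X)^G=1$.

We replace $G$ by $\mathbb C^\times G\cap SL(V)$ if $\mathcal G=GL(V)$, and by $\pm G$ otherwise. Let $\bar G$ be $G$ modulo scalars. Write $(x)_j=x(x-1)\cdots(x-j+1)$.

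For $O(V)$, the dimensions of $V_4,V_{31},V_{22},V_{211},V_{1^4}$ are
$$\tfrac{d(d^2-1)(d+6)}{24},\quad\tfrac{(d^2-1)(d-2)(d+4)}8,\quad\tfrac{d(d+1)(d+2)(d-3)}{12},\quad\tfrac{d(d-1)(d+2)(d-3)}8,\quad\tbinom d4 .$$
For $Sp(V)$, transpose the partition and replace $d$ by $-d$. In all three types, for $|\nu|=4$,
$$\dim V_\nu\ge d^4/32,\qquad\text{and}\qquad\dim V_\nu\ge d^4/13\ \text{ if }\nu\in\{31,22,211\}.\tag{1}$$

Suppose $G$ is finite and irreducible on $X$. We use three elementary facts.

**(F1)** The number $\dim X$ divides $|\bar G|$, and $(\dim X)^2\le|\bar G|$. If $X=V_\nu$ with $|\nu|=4$, this gives
$$d^8\le1024\,|\bar G|,\qquad\text{so}\qquad|\bar G|>10^8.\tag{2}$$

**(F2)** If a subspace $Y\ne0$ of $X$ has at most $c$ translates under $G$, then $\dim X\le c\dim Y$.

**(F3)** Suppose $G$ permutes a family of $c$ projectors of rank $r$ on $X$, all preserving a lattice over the ring obtained from the algebraic integers by inverting 2. Their sum is the scalar $cr/\dim X$, so $cr/\dim X\in\mathbb Z[\frac12]$. This applies to projectors on tensors built from idempotents of $\mathbb Z[\frac12]G$.

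We also quote three classification results, specialized to $d\ge25$.

**(Q1)** [GT1, Theorem 1.5; BNRT, Theorem 3] If $M_4(G)=M_4(\mathcal G)$ and $G\not\ge[\mathcal G,\mathcal G]$, then $G$ is finite and one of the following holds.

* $G$ normalizes a group $E\le\mathbb C^\times G$ as in Lemma 4 below.
* $G$ has as a normal subgroup the image of $Sp_{2n}(3)$, $Sp_{2n}(5)$ or $SU_n(2)$ on a Weil module.
* The socle of $\bar G$ is ${}^2F_4(2)'$, $Ru$, $M_{23}$, $M_{24}$, $F_4(2)$, $Fi_{22}$, $HN$, $Th$, $O'N$ or $J_4$, with $d=26$, $28$, $45$, $45$, $52$, $78$, $133$, $248$, $342$, $1333$ respectively.

**(Q2)** [GT2, Theorem 1.1] If $G$ is irreducible on $S^4V$, then $SL(V)\lhd G$ or $Sp(V)\lhd G$.

**(Q3)** Let $G^\circ$ be simple, irreducible on $V$, and different from $[\mathcal G,\mathcal G]$. Suppose $G$ is irreducible on $V_{1^j}$ with $4\le j\le d/2$, or on $V_4$ with $\mathcal G=O(V)$. Then (b) or (f) holds for that module. Indeed, $G^\circ$ is $SO(V)$ or is itself irreducible on the module by [BGMT, Theorem 3], whose exceptions have $d=20$. Dynkin's list [Dy; Se, Table 1] then applies.

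## 3. Descent to degree four

Assume in Lemmas 1 and 2 that $G$ is irreducible on $W$. The columns of $W$ are those of $\lambda$ and $\mu$.

**Lemma 1.**

(i) *If $W$ has a column of length $j$, then $G$ is irreducible on $V_{1^j}$. If $\mathcal G\ne Sp(V)$, it is irreducible on $\Lambda^iV$ for all $i\le j$.*

(ii) *Suppose $W$ has $m\ge2$ columns. If $\mathcal G=GL(V)$, then $G$ is irreducible on $S^2V$. If $\mathcal G=Sp(V)$, then $(S^4V)^G=0$. If $\mathcal G=O(V)$, then $G$ fixes no nonzero harmonic polynomial of degree $2m$.*

*Proof.* (i) After dualizing if necessary, $W$ is the submodule of some $V_{1^j}\otimes W'$ generated by a product $v\otimes v'$ of unit highest weight vectors. Compressing $T\otimes1$ to $W$ gives an equivariant map $\Phi:\operatorname{End}V_{1^j}\to\operatorname{End}W$. For $g$ in the compact form of $\mathcal G^\circ$,
$$\langle\Phi(T)g(v\otimes v'),g(v\otimes v')\rangle=\langle Tgv,gv\rangle .$$
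If $V_{1^j}$ is irreducible for $\mathcal G^\circ$, these numbers determine $T$, because a highest weight vector tensored with a lowest weight vector generates $V_{1^j}\otimes V_{1^j}^*$. So $\Phi$ is injective, and $G$ is irreducible on $V_{1^j}$.

There remains the case $\mathcal G=O(V)$, $j=d/2$. Here $W=W^+\oplus W^-$ and $\Lambda^jV=\Lambda^+\oplus\Lambda^-$ under $SO(V)$. The group $G_0=G\cap SO(V)$ has index 2 in $G$, and $W^\pm$ are nonisomorphic irreducible $G_0$-modules. The preceding argument shows that $G_0$ is irreducible on $\Lambda^\pm$.

The characters of $\Lambda^\pm$ differ by $\pm\prod_i(z_i-z_i^{-1})$, where $z_i^{\pm1}$ are the eigenvalues on $V$. If $\Lambda^+\cong\Lambda^-$ over $G_0$, then every semisimple $g\in G_0$ has an eigenvalue $\pm1$. Such a $g$ commutes with a reflection, so it has equal traces on $W^+$ and $W^-$. This is a contradiction. Hence $G$ is irreducible on $\Lambda^jV$.

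The last assertion follows from the $GL(V)$-decomposition $\operatorname{End}\Lambda^jV=\bigoplus_{i\le j}V_{1^i;1^i}$.

(ii) For $GL(V)$ and $Sp(V)$, let $e$ be a root vector for the highest root $\theta$. Since $m\ge2$, the operators $e$ and $e^2$ are nonzero on $W$. They generate submodules of $\operatorname{End}W$ of highest weights $\theta$ and $2\theta$, which therefore have no invariants. For $GL(V)$ these are the nontrivial constituents of $\operatorname{End}S^2V$. For $Sp(V)$ the second is $S^4V$.

For $O(V)$, realize $W$ in $\bigotimes_{i=1}^m\Lambda^{j_i}V$, generated by $w=\bigotimes_i(e_1\wedge\dots\wedge e_{j_i})$, where the $e_i$ span an isotropic subspace. Put
$$T(u)=\bigotimes_i\big((u,u)-2\,u\wedge\iota_u\big)\qquad(u\in V).$$
For anisotropic $u$ this is a multiple of the action of the reflection in $u$. So $T(u)$ preserves $W$ for all $u$, and defines an equivariant map $S^{2m}V\to\operatorname{End}W$. If $u$ is isotropic and $(u,e_i)=\delta_{1i}$, then $u^{2m}$ is harmonic and $T(u)w\ne0$. Hence the harmonic polynomials of degree $2m$ embed in $\operatorname{End}W$. ∎

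Say that a partition $\nu$ is *below* $V_\lambda$ if $\nu\subseteq\lambda$. Say it is below $V_{\lambda;\mu}$ if the Schur function $s_\nu$ occurs in $s_\beta s_\gamma$ for some $\beta\subseteq\lambda$ and $\gamma\subseteq\mu$. Removing a box is a derivation on symmetric functions, so the partitions below $W$ are closed under taking subdiagrams.

**Lemma 2.** *If all columns of $W$ have length at most 6, then $G$ is irreducible on $V_\nu$ for every $\nu$ below $W$ with $|\nu|\le4$.*

*Proof.* Let $T(s_\beta,s_\gamma)$ be $V_{\beta;\gamma}$ for $GL(V)$, and $\bigoplus_\eta c^\eta_{\beta\gamma}V_\eta$ otherwise, where the $c^\eta_{\beta\gamma}$ are Littlewood–Richardson coefficients. Extend $T$ biadditively. As $d\ge24$, the stable tensor product rules of Newell–Littlewood and Koike apply [HTW, §2.1]. They give $T(s_\beta,s_\gamma)\subseteq\operatorname{Hom}(V_\gamma,V_\beta)$ and
$$\operatorname{End}W=\bigoplus_{\alpha,\delta}T\big(s_{\lambda/\alpha}s_{\mu/\delta},\ s_{\lambda/\alpha}s_{\mu/\delta}\big),\tag{3}$$
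with $\mu=\emptyset$ for $O(V)$ and $Sp(V)$.

Induct on $|\nu|$. By (3), $\operatorname{End}V_\nu$ is the sum of one trivial module and of modules $T(s_\beta,s_\gamma)$ with $\beta,\gamma\subseteq\nu$ of equal positive size. If $\beta=\gamma$, this module occurs in $\operatorname{End}W$, so it has no invariants. If $\beta\ne\gamma$, then $|\beta|<|\nu|\le4$. The modules $V_\beta$ and $V_\gamma$ are then irreducible by induction and have different dimensions, so again there are no invariants. ∎

**Lemma 3.** *Let $\mathcal G=Sp(V)$ and $d=2n$, and let $G$ be irreducible on $V_{1^j}$ with $j\ge4$. If $j\le n-4$, then $G$ is irreducible on $V_{1^4}$. If $j\ge n-3$, then $\dim V_{1^j}>3^n$ and $\dim(S^2V_{11})^G=1$.*

*Proof.* We have $\operatorname{End}V_{1^j}=\bigoplus V_{2^a1^{2b}}$, summed over $a+b\le j$ and $b\le n-j$ [OV, Table 5]. This gives the first claim.

In all cases $V_{22}$ and $V_{2222}$ have no invariants. The Cartan square of a nonzero vector is nonzero, so $V_{11}$ and $V_{1^4}$ have none either. Now use $S^2V_{11}=\mathbb C\oplus V_{11}\oplus V_{22}\oplus V_{1^4}$.

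Finally, $\dim V_{1^j}=\frac{n-j+1}{n+1}\binom{2n+2}j$. For fixed $n-j\le3$ this exceeds $3^n$ at $n=13$, and it more than triples when $n$ increases by one. ∎

## 4. Extraspecial normalizers and Weil modules

**Lemma 4.** *Let $d=p^a$ and let $G$ normalize an irreducible group $E$. For $\mathcal G=GL(V)$, let $E$ be extraspecial of odd exponent $p$ or be $C_4\circ2^{1+2a}$. Otherwise let $E\le\mathcal G$ be an extraspecial 2-group. If $G$ is irreducible on $V_\nu$ with $|\nu|=4$, then $\mathcal G=GL(V)$, $p=2$ and $\nu\in\{31,211\}$.*

*Proof.* We may take $G$ to be the full normalizer, up to scalars.

If $p$ is odd, take $G=E\rtimes Sp_{2a}(p)$. The centre of $E$ is faithful on $V_\nu$. So $V_\nu=V'\otimes Y$, where $V'$ is a $d$-dimensional Heisenberg–Weil module and $Y$ is an irreducible $Sp_{2a}(p)$-module. The central involution $z$ of $Sp_{2a}(p)$ has trace $\pm1$ on $V$ and $V'$, and is scalar on $Y$. Its trace on $V_\nu$ therefore has absolute value $\dim Y\ge d^3/32$. But expanding $s_\nu$ in power sums bounds this by $\frac38(d+1)(d+3)$, which is smaller.

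Let $p=2$. A noncentral $g\in E$ has $\operatorname{tr}g=\operatorname{tr}g^3=0$ and $g^2=\pm1$. Its traces on $S_\nu V$ for $\nu=4,31,22,211,1^4$ are
$$\tfrac{d(d+2)}8,\quad-\tfrac{d(d+2)}8,\quad\tfrac{d^2}4,\quad-\tfrac{d(d-2)}8,\quad\tfrac{d(d-2)}8.\tag{4}$$
The centre of $E$ acts trivially. So for $\nu=4,22,1^4$ the $E$-fixed vectors form a nonzero proper submodule of $S_\nu V$. This settles $GL(V)$.

For $O(V)$ and $Sp(V)$, the normalizer has three orbits on the linear characters of $E$, afforded by $\mathbb C$, $V_2$ and $V_{11}$. By Clifford's theorem, $V_\nu|_E$ is a multiple of one of these. Hence $|\operatorname{tr}(g|V_\nu)|/\dim V_\nu>1/(2d)$.

On the other hand, $S_\nu V/V_\nu$ is a sum of distinct members of $\{\mathbb C,V_2,V_{11}\}$. So (4) gives $|\operatorname{tr}(g|V_\nu)|\le d^2/3$. By (1) the ratio is at most $32/(3d^2)<1/(2d)$, a contradiction. ∎

**Lemma 5.** *Let $d=2^a$. The Clifford group is irreducible on the four modules in (d). If a subgroup $G$ of it has $E\le\mathbb C^\times G$ and is irreducible on $V_{31}$ or $V_{211}$, then $\mathbb C^\times G$ is the whole Clifford group.*

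*Proof.* For the Clifford group, $M_2,M_4,\dots,M_{10}$ are $1,2,6,30,270$ [GNW]. Let $m_j=\sum_{\beta,\gamma\vdash j}f^\beta f^\gamma\dim V_{\beta;\gamma}^G$, where $f^\beta$ is the degree of the symmetric group character $\beta$. Decomposing mixed tensors by contractions gives
$$M_{2k}=\sum_j\tbinom kj^2(k-j)!\,m_j .$$
Hence $m_1=m_2=m_3=m_5=0$ and $m_4=6$. By Lemma 4 and (3), there are invariants in $V_{\nu;\nu}$ for $\nu=4,22,1^4$. These account for all of $m_4=1+4+1$. By (3), none of these three modules occurs in $\operatorname{End}W$ for $W$ as in (d). So those $W$ are irreducible.

For the second claim, Lemma 2 gives $M_4(G)=2$. By [BNRT, Theorems 3 and 5], the image of $G$ in $Sp_{2a}(2)$ is everything or lies in $Sp_{2b}(2^s)\rtimes C_s$, with $a=bs$ and $s\ge2$. Suppose the latter.

If $b=1$, then $|\bar G|\le ad^5$, contrary to (2). So $a\ge6$ is composite. By Zsigmondy's theorem, the dimension of our module has a prime divisor $\ell$ modulo which 2 has order $2a-2$ (for $V_{31}$) or $a-1$ (for $V_{211}$). Since $\ell>s$, (F1) gives $a-1\mid2si$ for some $1\le i\le b$. As $\gcd(a-1,s)=1$ and $2i\le a$, we get $2i=a-1$. Then $a$ is odd, so $s\ge3$ and $2i\le2a/3$, a contradiction. ∎

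The next proof uses Howe's dual pair $(Sp_{2n},O_4)$. Operators like the $T_L$ below appear in [GNW].

**Lemma 6.** *Let $q$ be a power of an odd prime $p$. Let $G$ normalize the image $S$ of $Sp_{2n}(q)$ on a Weil module $V=V^\pm$ of dimension $(q^n\pm1)/2\ge25$.*

(i) *$G$ is reducible on $S_\nu V$ for $\nu=4,22,1^4$.*

(ii) *If $q=3$, then $G$ is reducible on $S^3V^+$, respectively $\Lambda^3V^-$, and $S$ is irreducible on $S_{211}V^+$, respectively $S_{31}V^-$.*

*Proof.* Put $y=q^n\ge49$. Realize $V^\pm$ as the even and odd functions in $\Omega=\mathbb C[\mathbb F_q^n]$. The outer diagonal automorphism does not fix $V^\pm$. So, up to scalars, the normalizer of $S$ is generated by semilinear substitutions, multiplications by additive characters of quadratic forms, and the Fourier transform.

Write $\Omega^{\otimes4}=\mathbb C[M]$ with $M=\mathbb F_p^4\otimes\mathbb F_q^n$. These generators commute with the orthogonal group of $\sum x_i^2$ on $\mathbb F_p^4$. That group contains the Weyl groups
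$$R_0=W(D_4)\ <\ R=W(B_4)\ <\ F=W(F_4),$$
with $R_0\lhd F$ and $F/R_0\cong S_3$. Let $\tau$ be the representation $\nu$ of $S_4$ inflated to $R=\{\pm1\}\wr S_4$, multiplied in the case of $V^-$ by the product of the four signs. Then
$$S_\nu V^\pm=\operatorname{Hom}_R(\tau,\mathbb C[M])=\operatorname{Hom}_F(\operatorname{Ind}_R^F\tau,\mathbb C[M]).$$

(i) The group $F$ has order 1152 and contains 24 reflections. Since $24y^3+1127y^2<y^4$, it has a regular orbit on $M$. So it suffices to show that $\operatorname{Ind}\tau$ is reducible. For these $\nu$, the restriction $\tau|_{R_0}$ is an irreducible representation of $R_0/O_2(R_0)\cong S_3$, and so is $F$-invariant. It has multiplicity 3 in $\operatorname{Ind}\tau$. As $3^2>|F:R_0|$, Clifford theory shows that $\operatorname{Ind}\tau$ is reducible.

(ii) Now $n\ge4$, $G\le\mathbb C^\times S$, and $F$ is the whole group $O_4^+(3)$.

Let $P\subset\mathbb F_3^4$ be a totally singular plane. The indicator function $f$ of $P\otimes\mathbb F_3^n$ is an eigenvector of each generator, so it is fixed by the perfect group $S$. Elements of $R$ stabilizing $P$ have determinant 1. Evaluating at a rank 2 point of $P\otimes\mathbb F_3^n$ shows that $\sum_{r\in R}rf$ and $\sum_{r\in R}\det(r)\,rf$ are nonzero. They are invariants in $S^4V^+$ and $\Lambda^4V^-$. Hence $S^3V^+\supset(V^+)^*$ and $\Lambda^3V^-\supset(V^-)^*$.

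Next we describe $\operatorname{End}_S\mathbb C[M]$. Since $|\operatorname{tr}(g|\Omega)|^2=|\ker(g-1)|$, its dimension is the number of orbits of $Sp_{2n}(3)$ on quadruples of vectors. By Witt's theorem this is
$$\sum_{r=0}^4\tbinom4r_3\,3^{\binom r2}=1+40+390+1080+729=2240.$$
The form $u\cdot u-w\cdot w$ on $\mathbb F_3^4\oplus\mathbb F_3^4$ has $2\cdot4\cdot10\cdot28=2240$ maximal totally singular subspaces $L$. Let $T_L$ be the operator whose matrix is the indicator of $L\otimes\mathbb F_3^n\subset M\times M$. It commutes with the generators above; for the Fourier transform this follows from $L^\perp=L$. The $T_L$ are linearly independent, since a rank 4 point of $L\otimes\mathbb F_3^n$ determines $L$. So they form a basis.

If $L$ is a graph, then $T_L\in F$. Otherwise $L$ contains $(v,0)$ with $v\ne0$ singular, and up to $R$ we may take $v=(1,1,1,0)$. Functions in the image of $T_L$ are then supported on $v^\perp\otimes\mathbb F_3^n$ and invariant under translation by $v\otimes\mathbb F_3^n$. The permutation $(123)$ and the map
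$$(x_1,x_2,x_3,x_4)\mapsto(-x_2,-x_1,-x_3,x_4)$$
generate a subgroup $K\cong S_3$ of $R$ that acts trivially on $v^\perp/\langle v\rangle$. So $K$ fixes the image of $T_L$ pointwise.

In both of our cases $\tau|_K$ is the sum of the sign representation and the 2-dimensional one, so $\tau^K=0$. Let $e\in\mathbb CR$ be a primitive idempotent for $\tau$. We have shown that $eT_L=0$ unless $T_L\in F$. The commutant of $S$ on $e\,\mathbb C[M]\cong S_\nu V^\pm$ is therefore the image of $e\,\mathbb CF\,e$.

Finally, $\tau|_{R_0}$ is irreducible, and its kernel is the diagonal subgroup of $R_0$. This is not normal in $F$, since $F$ is not monomial. So the inertia group of $\tau|_{R_0}$ is $R$, and $\operatorname{Ind}\tau$ is irreducible. Thus $\dim e\,\mathbb CF\,e=1$. ∎

**Lemma 7.** *Let $S\lhd G$ be the image of $SU_n(2)$ or $Sp_{2n}(5)$ on a Weil module $V$.*

(i) *For $SU_n(2)$, $G$ is reducible on $\Lambda^4V$. If moreover $V|_S$ is not self-dual, $G$ is reducible on every $S_\nu V$ with $|\nu|=4$.*

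(ii) *If $\mathcal G\ne GL(V)$, then $G$ is reducible on $V_{31}$, $V_{22}$ and $V_{211}$.*

*Proof.* (i) Here $n\ge7$. Put $y=(-2)^n$. There are $N=(y-1)(y+2)/6$ transvections. Each generates the centre of an extraspecial group of order $2D^2$, where $D=|y|/4$. Since $d<2D$, its $(-1)$-eigenspace has dimension $D$. If $S_\nu V$ is irreducible, (F3) gives
$$N\dim S_\nu(\mathbb C^D)/\dim S_\nu V\in\mathbb Z[\tfrac12].$$

In the non-self-dual case, $d=|y-1|/3$. For $\nu=3,111,22$, with the first two exchanged when $n$ is odd, this number equals
$$\frac{9(y+4)(y+8)}{y+5},\qquad\frac{9(y+2)(y-8)}{y-7},\qquad\frac{27(y+4)}{y-1}$$
up to units of $\mathbb Z[\frac12]$. Integrality would require $y+5\mid27$, $y-7\mid81$ or $y-1\mid135$ respectively. All three fail for $n\ge7$. Every partition of 4 contains one of these three partitions, so Lemma 2 applies.

In the self-dual case, $d=|y+2|/3$. For odd $n$ the module is symplectic, so $\Lambda^4V$ is reducible. For even $n$ and $\nu=1^4$ the number is $27(y-8)(y-12)/(y-7)$ up to units. This would require $y-7\mid135$, which fails.

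(ii) Let $U$ be the fixed space of a long root subgroup, let $r=\dim U$, and let $N$ be the number of long root subgroups. For $SU_n(2)$ we have $r=d-D$. For $Sp_{2n}(5)$ we have $r=(5^{n-1}\pm1)/2$ and $N=(5^{2n}-1)/4$. In both cases
$$d\ge42,\qquad10\le r\le(d+2)/4,\qquad N\le\tfrac32d(d+1).$$
Each of our three partitions $\nu$ contains both $(2)$ and $(11)$. By the stable branching rule [HTW, §2.2], the restriction of $V_\nu$ to the stabilizer of $U\perp U^\perp$ contains $U_2$ or $U_{11}$, with the second factor acting trivially. If $V_\nu$ were irreducible, (F2) would give $\dim V_\nu\le N\binom{r+1}2<d^4/13$. This contradicts (1). ∎

## 5. Exterior powers and harmonic quartics

**Proposition 8.** *Let $G\not\ge[\mathcal G,\mathcal G]$ be irreducible on $X$, in one of these cases:*

* (I) *$\mathcal G=GL(V)$ or $O(V)$, and $X=\Lambda^4V$;*
* (II) *$\mathcal G=O(V)$ and $X=V_4$;*
* (III) *$\mathcal G=Sp(V)$ and $X=V_{1^4}$;*
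* (IV) *$\mathcal G=Sp(V)$ and $X=V_{1^j}$ with $j\ge d/2-3$.*

*Then $G$ is as in (f) or (g), or we are in case (I) and one of the following holds: $SO(V)\lhd G$, $A_{d+1}\lhd G$, or $G$ is monomial. In the monomial case the lines are orthogonal if $\mathcal G=O(V)$.*

We will use the following observation in cases (I)–(III).

**(∗)** In case (I), let $b\in\Lambda^2V$ have rank at least 4. In cases (II) and (III), let $b$ be the tensor dual to the form on a nondegenerate subspace whose dimension and codimension are at least 3. Then $b^2$ has nonzero image in $X$.

This is clear in (I). In (II), the irreducible quadratic form of $V$ does not divide $b^2$. In (III), let $b'$ belong to the orthogonal complement. By parity both subspaces have dimension at least 4, so $b^2,bb',b'^2$ are independent. If $b^2=(b+b')c$, then $c$ is unique, hence invariant under both symplectic groups, hence a combination of $b$ and $b'$. Comparing coefficients gives a contradiction.

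### Step 1. Reduction to almost quasisimple groups

This step follows the pattern of [GT2, §2].

In case (I), $G$ is irreducible on $V$, $\Lambda^2V$ and $\Lambda^3V$. Suppose a nonscalar normal subgroup $K$ is reducible on $V$. If $V|_K$ is isotypic, then $G$ preserves a tensor decomposition $A\otimes B$ and the proper submodule $S^2A\otimes\Lambda^2B$ of $\Lambda^2V$. So there are several isotypic components $V_i$. They are lines, because $\bigoplus\Lambda^2V_i$ is a proper submodule. Thus $G$ is monomial, and it is 2-homogeneous on the lines. An invariant form pairs each line with exactly one line, which by 2-homogeneity is the line itself. We set this outcome aside.

Still in case (I), $G$ cannot permute the factors of a decomposition $V=A_1\otimes\dots\otimes A_m$ with $m\ge2$. For $m=2$, the submodule $S_{21}A_1\otimes S_{21}A_2$ of $\Lambda^3V$ is proper. For $m\ge3$, the summands of $\Lambda^2V$ with exactly one exterior factor form a proper submodule.

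In cases (II)–(IV), let $J\subset\operatorname{End}V$ be the module of traceless self-adjoint operators. By Lemmas 2 and 3, a $G$-submodule of $J$ that is nondegenerate for the trace form is $0$ or $J$.

Let $\mathcal A$ be a proper semisimple subalgebra of $\operatorname{End}V$, stable under $G$ and under adjoints. Since $J$ generates $\operatorname{End}V$, we have $\mathcal A\cap J=0$. So $a+a^*$ and $a^*a$ are scalars for every $a\in\mathcal A$. Every element of $\mathcal A$ therefore has degree at most 2, and $\dim\mathcal A\le4$.

If a nonscalar normal subgroup were reducible, its span and its commutant would be two such algebras. This is impossible, since the product of their dimensions is at least $d^2$.

Suppose next that $G$ permutes $m\ge2$ commuting nonabelian subgroups whose product is irreducible, with spans $\mathcal A_i$. Let $E_r$ be spanned by the products of traceless elements from $r$ different $\mathcal A_i$. Each $E_r\cap J$ is nondegenerate. Products of skew elements show that $E_2\cap J\ne0$, so $J\subseteq E_2$. Hence $\mathcal A_i\cap J=0$ and $\dim\mathcal A_i=4$, so $m\ge5$. But then $E_4\cap J\ne0$, a contradiction.

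Thus in all cases every nonscalar normal subgroup is irreducible, and none is such a product. If $G$ is infinite, then $G^\circ$ is simple and (Q3) applies.

If $G$ is finite, take a minimal normal subgroup of $\bar G$. If it is abelian, $G$ normalizes a group $E$ as in Lemma 4, which excludes (I)–(III). In case (IV), Lemma 3 gives $3^d<|\bar G|\le d^2|O^-_{2a}(2)|$, so $d=32$. But then 29 divides $\dim X$ and not $|\bar G|$.

So $G$ has an irreducible quasisimple normal subgroup $S$, and $\bar S\le\bar G\le\operatorname{Aut}\bar S$, where $\bar S=S/Z(S)$. We take small character degrees from [Atlas, HM, LS, Lü, Ra, TZ].

These degrees exclude case (IV), which requires $|\operatorname{Aut}\bar S|>3^d$ with $d\ge26$. No sporadic group or group of Lie type meets this bound. A symplectic module for a cover of $A_m$ with $m\ge12$ is a spin module. It has $d\ge2^{\lfloor(m-2)/2\rfloor}$, so it fails the bound too. From now on we are in (I)–(III), and (2) holds.

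### Step 2. Alternating groups

Let $\bar S=A_m$. By (2), $m\ge12$. Put $p=3$ in case (I) and $p=5$ otherwise. Let $t\in S$ have order $p$ and lie over a $p$-cycle. Its eigenspaces $V(\zeta)$ with $\zeta\ne1$ have a common dimension $r$. We claim that
$$d^4\le22\,(m)_5.\tag{5}$$

If $r=1$, then $d\le m+2$, because $S$ is generated by $\lceil\frac{m-1}{p-1}\rceil$ conjugates of $t$. This gives (5). So let $r\ge2$.

In cases (II) and (III), apply (∗) to $V(\zeta)\oplus V(\bar\zeta)$. This subspace has at most $(m)_5/10$ translates, so (F2) and (1) give (5).

In case (I), let $K\ni t$ be the preimage of $A_{m-2}$ in $S$. An even permutation with two fixed points is real in $A_m$. By Schur's criterion, its class splits in $2.A_m$ only if it has odd order. So every element of $K$ is real in $S$, and $V|_K$ is self-dual. Hence $C_K(t)$ fixes a tensor $b\in V(\zeta)\otimes V(\bar\zeta)\subset\Lambda^2V$ of rank $2r$. The line $\mathbb Cb^2$ has at most $\frac23(m)_5$ translates, and (5) follows.

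Apart from the natural module, nontrivial $A_m$-modules have dimension at least $m(m-3)/2$. Spin modules have dimension at least $2^{\lfloor(m-2)/2\rfloor}$. So (5) leaves the natural module, and the spin modules of dimension 32 for $m=12,13$. For the latter, 31 divides $\dim X$, contrary to (F1). The natural module is orthogonal and its $V_2$ is reducible, so it occurs only in case (I).

### Step 3. Groups excluded by their orders

Let $\bar S$ be one of the following:

* a sporadic group, or a group of Lie type with exceptional Schur multiplier;
* an exceptional group of Lie type other than $E_7(q)$ and $E_8(q)$;
* $PSL_2(q)$, $Sp_4(2^f)$, $Sp_8(2)$ or $\Omega_8^-(2)$.

The degrees $d\ge25$ satisfying (2) are those in (g) and those in the table below. The last two columns give a divisor of $\dim X$ that does not divide $|\operatorname{Aut}\bar S|$. Note that (III) does not arise for odd $d$.

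| $\bar S$ | $d$ | (I) | (II), (III) |
|---|---|---|---|
| ${}^3D_4(2)$ | 26 | 5 | 5 |
| $\Omega_7(3)$ | 27 | 25 | 11 |
| $\Omega_8^+(2)$ | 28 | 13 | 29 |
| $Sp_8(2)$ | 35; 51 | 11; 49 | 41; 13 |
| ${}^2E_6(2)$ | 1938 | 149 | 149 |
| $Suz$ | 66 | see below | 67 |
| $Fi_{22}$ | 78 | 19 | 79 |
| $HN$ | 133 | 131 | 67 |
| $Th$ | 248 | 41 | 83 |
| $Co_1$ | 276; 299 | 137; 149 | 277; 149 |
| $Fi_{24}'$ | 783 | 71 | 263 |
| $B$ | 4371 | 257 | 1093 |
| $M$ | 196883 | 73 | 1823 |

For $S=3.Suz$ the outer automorphism inverts the centre, so $\bar G=Suz$. Then $\binom{66}4^2>|Suz|$ contradicts (F1).

### Step 4. The remaining groups of Lie type

Let $S$ be defined over $\mathbb F_q$ of characteristic $p$. Let $Z$ be a long root subgroup, except for $Sp_{2n}(q)$ with $q$ even, where we take a short root subgroup. Put $Q=O_p(N_S(Z))$ and $N=|S:N_S(Z)|$. The class of $Z$ is stable under $\operatorname{Aut}S$, so $Z$ has $N$ conjugates in $G$.

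The commutator map is a nondegenerate $\mathbb F_q$-bilinear form on $Q/Z(Q)$ with values in $Z$. So every irreducible $Q$-module that is nontrivial on $Z$ has dimension $D=|Q:Z(Q)|^{1/2}$. We have $Z(Q)=Z$, except in the even symplectic case, where $Z(Q)$ is elementary abelian of order $q^3$. For $p=2$, the image of $Q$ on such a module is therefore extraspecial, and the module is self-dual.

In the following table, $d_0$ is a lower bound for $d$ [LS, TZ, Lü].

| $\bar S$ | $D$ | $N$ | $d_0$ |
|---|---|---|---|
| $PSL_n(q)$, $n\ge3$ | $q^{n-2}$ | $\frac{(q^n-1)(q^{n-1}-1)}{(q-1)^2}$ | $\frac{q^n-q}{q-1}$ |
| $PSU_n(q)$, $n\ge3$ | $q^{n-2}$ | $\frac{(q^n-(-1)^n)(q^{n-1}+(-1)^n)}{q^2-1}$ | $\frac{q^n-q}{q+1}$ |
| $PSp_{2n}(q)$, $q$ odd, $n\ge2$ | $q^{n-1}$ | $\frac{q^{2n}-1}{q-1}$ | $\frac{q^n-1}2$ |
| $Sp_{2n}(q)$, $q$ even, $n\ge3$ | $q^{2n-4}$ | $\frac{(q^{2n}-1)(q^{2n-2}-1)}{(q-1)(q^2-1)}$ | $\frac{(q^n-1)(q^n-q)}{2(q+1)}$ |
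| $\Omega_{2n+1}(q)$, $q$ odd, $n\ge3$ | $q^{2n-3}$ | $\frac{(q^{2n}-1)(q^{2n-2}-1)}{(q-1)(q^2-1)}$ | $q^{n-1}(q^{n-1}-1)$ |
| $P\Omega^\pm_{2n}(q)$, $n\ge4$ | $q^{2n-4}$ | $\frac{(q^n\mp1)(q^{2n-2}-1)(q^{n-2}\pm1)}{(q-1)(q^2-1)}$ | $\frac{(q^n+1)(q^{n-1}-q)}{q^2-1}$ |
| $E_7(q)$ | $q^{16}$ | $\frac{(q^{18}-1)d_0}{q(q-1)}$ | $\frac{q(q^6+1)(q^{14}-1)}{q^4-1}$ |
| $E_8(q)$ | $q^{28}$ | $\frac{(q^{30}-1)d_0}{q(q-1)}$ | $q(q^6+1)(q^{10}+1)(q^{12}+1)$ |

From the table,
$$N<\frac{q^6D^2}{(q-1)^2(q+1)}\ \text{ in the even symplectic case},\qquad N<\frac{q^3D^2}{(q-1)^2}\ \text{ otherwise}.\tag{6}$$

**(†)** If $d\le2D+2$, then $D\ge12$, and the table forces $\bar S=PSU_n(2)$ or $PSp_{2n}(3)$. By [TZ, Theorems 4.1 and 5.2], $V$ is then a Weil module.

Choose an irreducible constituent $\omega$ of $V|_Q$ that is nontrivial on $Z$. Let $U$ be the sum of the isotypic components of $\omega$ and $\omega^*$, and write $\dim U=xD$. Let $s$ be the number of translates of $U$ under $N_G(Z)$. Then $d\ge sxD$, and $s\ge q-1$ if $p=2$.

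Put $T=(S^2U)^Q$ in case (II) and $T=(\Lambda^2U)^Q$ otherwise.

**First suppose $T\ne0$.** This always holds in (II) and (III). Let $Y$ be the image of $S^2T$ in $X$ under multiplication. We show that $Y\ne0$.

In (I), the support of a nonzero $b\in T$ is a self-dual $Q$-submodule of $U$. It has dimension at least 4, so (∗) applies.

In (II) and (III), apply (∗) to a minimal nondegenerate $Q$-submodule of $U$, which has dimension $D$ or $2D$. Its codimension is at least 3 if $d\ge2D+3$. Otherwise (†) and self-duality show that $V$ is a Weil module of $SU_n(2)$. There $D+3\le d<2D$, so the codimension is again at least 3.

We have $\dim T\le x^2/4$ for odd $p$, and $\dim T\le x^2$ for $p=2$. Also $\dim Y\le(\dim T)^2$, and $Y$ has at most $Ns$ translates. So (F2), (1) and $d\ge sxD$ give
$$D^4\le2N\quad(p\text{ odd}),\qquad\qquad(q-1)^3D^4\le32N\quad(p=2).$$
By (6), the first inequality forces $D=q=3$. The second forces $q=2$, with $D\le8$, or $D\le16$ in the symplectic case. All these groups violate (2) or were treated in Step 3.

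**So $T=0$, and we are in case (I).** Suppose $p$ is odd. Then $\omega^*$ does not occur in $V$. Outside the symplectic case, $N_S(Z)$ is transitive on the nontrivial characters of $Z$. Hence $\bar S=PSp_{2n}(q)$, and $V$ affords only $(q-1)/2$ nontrivial characters of $Z$. An irreducible module with this property is a Weil module [GMST, §2]. This contradicts Lemma 6(i).

Hence $p=2$, and $x=1$ because $\omega$ is self-dual. Now take $Y=(\Lambda^4U)^Q$. Formula (4), with $D$ in place of $d$, gives $\dim Y=(D-1)(D-2)/6$. By (F2) and (F3),
$$\rho:=\frac{4Ns(D-1)(D-2)}{(d)_4}\quad\text{satisfies}\quad\rho\ge1\quad\text{and}\quad\rho\in\mathbb Z[\tfrac12].\tag{7}$$

Suppose $S$ is not symplectic, so that $s=q-1$. Then (6) and (7) give
$$(d-2)^4\le(d)_4<4(q-1)ND^2<\frac{4q^3}{q-1}D^4 .$$
For $q\ge8$ this contradicts $d\ge(q-1)D$. For $q=4$ it gives $d-2<3.04D$, contrary to the table; the closest case is $SU_4(4)$, with $D=16$ and $d\ge51$. For $q=2$ we have $(d-2)^4\le(d)_4<4ND^2$, and the cases are as follows.

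* For $SL_n(2)$, $N<8D^2$ and $d-2\ge3D$, a contradiction.
* For $\Omega^\pm_{2n}(2)$ with $n\ge5$, $N<6D^2$ and $d-2>2.3D$, a contradiction.
* For $E_7(2)$ and $E_8(2)$, $N<2Dd_0$ and $d_0-3>2D$. So $(d)_4>8D^3d_0>4ND^2$, a contradiction.
* For $PSU_n(2)$, $N<3D^2$, so $d\le2D+2$. Now (†) contradicts Lemma 7(i).

Finally let $S=Sp_{2n}(q)$. Since $s\le d/D$, (7) gives $(d-3)^3<4ND$. For $q\ge4$, (6) yields $d<2qD+3<d_0$, which is impossible.

So $q=2$ and $n\ge5$, and (6) yields $d<5D<(4^n-1)/3$. The only nontrivial degrees this small are $d=(y-1)(y-2)/6$ with $y=\pm2^n$ [GT0]. Then $d<3D$, so $s\le2$. Substituting $D=y^2/16$ and $N=(y^2-1)(y^2-4)/12$ into (7) shows that
$$(d-3)\rho=\frac{9(y+4)(y^2-32)}{y-5}$$
up to a power of 2. Hence $y-5\mid567$, which forces $y=32$ and $d=155$. But 19 divides $\binom{155}4$ and not $|Sp_{10}(2)|$. This proves Proposition 8. ∎

## 6. Proof of the Theorem

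We postpone the groups in (g) to the end.

**Suppose $W$ has a column of length at least 4.** By Lemmas 1(i) and 3, Proposition 8 applies. Lemma 1(ii) then shows that $W$ has only one column:

* In $GL(V)$, all the groups of Proposition 8 under consideration are reducible on $S^2V$.
* In $Sp_{56}$, the group $E_7$ has a quartic invariant.
* In $O(V)$, $G$ lies in $\{\pm1\}\times S_{d+1}$ or in $\{\pm1\}\wr S_d$. The reflection groups $S_{d+1}$ and $\{\pm1\}\wr S_d$ have basic invariants of degrees 2, 4 and 6. So $G$ has harmonic invariants in every even degree at least 4.

Thus $W=V_{1^k}$. A monomial group irreducible on $\Lambda^kV$ is $k$-homogeneous. Together with (Q3), this gives (b), (c) or (f).

**Suppose all columns have length at most 3.** Some partition $\nu\ne1^4$ of 4 is below $W$; in the mixed case take $\nu=\beta+\gamma$ with $\beta\subseteq\lambda$ and $\gamma\subseteq\mu$. By Lemma 2, $G$ is irreducible on $V_\nu$.

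Let $\nu=4$. Proposition 8 excludes $O(V)$, and (Q2) excludes $Sp(V)$. For $GL(V)$, (Q2) gives $Sp(V)\lhd G$. Then $\Lambda^2V$ is reducible, so $(11)$ is not below $W$. This is (a).

Now let $\nu\in\{31,22,211\}$. Then $V_2$, $V_{11}$ and $V_{21}$ are irreducible. So $M_4(G)=M_4(\mathcal G)$, and (Q1) applies.

In the extraspecial case, Lemmas 4 and 5 show that $\mathbb C^\times G$ is the Clifford group. Moreover every partition of 4 below $W$ is $31$ or $211$. Each of
$$s_3s_1,\quad s_{21}s_1,\quad s_{111}s_1,\quad s_2s_2,\quad s_{11}s_{11}$$
contains $s_4$, $s_{22}$ or $s_{1^4}$. So if $\lambda$ and $\mu$ are both nonempty, $W$ is $V_{2;11}$ or its dual. Otherwise the diagram of $W$ is a hook with at most three rows and three columns. This is (d).

For $Sp_{2n}(3)$ the Weil modules are not self-dual, so $\mathcal G=GL(V)$. By Lemmas 2 and 6, the only partition of 4 that can be below $W$ is $211$ for $V^+$ and $31$ for $V^-$. Both partitions are below $V_{2;11}$ and $V_{311}$. So the preceding paragraph leaves only (e).

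For $Sp_{2n}(5)$ and $SU_n(2)$, irreducibility on $V_2$ and $V_{11}$ shows that $\mathcal G=GL(V)$ exactly when the Weil module is not self-dual. Lemma 7 excludes these groups.

Among the ten remaining groups in (Q1), inequality (2) leaves those in (g) and $Fi_{22}$, $HN$, $Th$. The last three are orthogonal. For them $\dim V_{21}=d(d^2-4)/3$ is divisible by 19, 131 and 41 respectively, contrary to (F1).

**The groups in (g).** We have $23\mid\binom{28}6$ and $47\mid\binom{52}6$. By (F1) and Lemma 1, all columns of $W$ have length at most 5, so Lemma 2 applies.

For $Ru$ we have $\mathcal G=GL(V)$. The dimensions of $V_4$, $V_{31}$, $V_{22}$ are divisible by $31$, $3^4$, $7^2$ respectively, none of which divides $|Ru|$. So, up to duality, $W$ is $V_{1^k}$, $V_{21^{k-2}}$ or $V_{1^{k-1};1}$. For $k\ge5$ the last two have dimension at least $475020>|Ru|^{1/2}$.

For $F_4(2)$ the module $V$ is orthogonal. If $\mathcal G=GL(V)$, then $W$ has one column by Lemma 1(ii). If $\mathcal G=O(V)$, the prime 53 excludes $V_4$, $V_{31}$ and $V_{22}$. So $W$ is $V_{1^k}$ or $V_{21^{k-2}}$. Finally $\dim V_{21^4}>10^8>|\operatorname{Aut}F_4(2)|^{1/2}$. This gives the lists in (g).

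**Examples.** The groups $Sp(V)$, $O(V)$ and $S_{d+1}$ give the classical examples in (a)–(c). If $\Gamma\le S_d$ is $k$-homogeneous, then $\{\pm1\}\wr\Gamma$ is irreducible on $\Lambda^kV$, because it transitively permutes distinct characters of its diagonal subgroup. Case (d) is Lemma 5, case (e) is Lemma 6(ii), and case (f) is in Dynkin's list. ∎
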